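\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Definability of principal subcongruences]{A Short Proof that the
Definability of Principal Subcongruences is Undecidable}
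\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a Turing machine $\T$ we compute a finite algebra $\A^*(\T)$ whose
variety has definable principal congruences and is finitely based if $\T$
halts, and has neither definable principal subcongruences nor a finite basis
otherwise. This gives short proofs of Moore's theorem that having definable
principal subcongruences is undecidable and of McKenzie's solution to
Tarski's finite basis problem. It also shows that having definable principal
congruences is undecidable. McKenzie's work on residual bounds is not used.
\end{abstract}

\maketitle

\section{Introduction}
All algebras in this paper have finite type. An algebra $\A$, or the variety
$\V(\A)$ that it generates, is \emph{finitely based} if finitely many of its
identities imply all the others. Tarski asked whether this property of a
finite algebra can be recognized by an algorithm. McKenzie
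\cite{McKenzieTarski} proved that it cannot. Before that he had attached to
each Turing machine $\T$ a finite algebra $\A(\T)$ such that the subdirectly
irreducible (SI) members of $\V(\A(\T))$ have a finite bound on their size
exactly when $\T$ halts \cite{McKenzieBounds, McKenzieNotComp}. Willard
\cite{WillardTarski} later derived the answer to Tarski's question from
$\A(\T)$ itself.

Finite basis theorems are often proved by defining congruences with
first-order formulas. A \emph{congruence formula} is an existential positive
formula $\psi$ such that $\psi(r,s,a,b)$ implies $(r,s)\in\Cg(a,b)$ in every
algebra of the given type. A variety has \emph{definable principal
congruences (DPC)} if, for a single such $\psi$, the relation $\psi(-,-,a,b)$
equals $\Cg(a,b)$ for all elements $a,b$ of all its members. Following Baker
and Wang \cite{BakerWang}, it has \emph{definable principal subcongruences
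(DPSC)} if there are congruence formulas $\Gamma$ and $\psi$ such that,
whenever $a\neq b$ in one of its members, some pair $c\neq d$ satisfies
$\Gamma(c,d,a,b)$ and has $\psi(-,-,c,d)$ equal to $\Cg(c,d)$. Taking
$(c,d)=(a,b)$ shows that DPC implies DPSC.

Moore \cite{MooreDPSC} proved that one can compute from $\T$ a finite algebra
for which three conditions are equivalent: $\T$ halts, the generated variety
has DPSC, and the generated variety is finitely based. His algebra $\A'(\T)$
is $\A(\T)$ with one more operation, an addition that cannot be dispensed
with \cite{MooreCounter}. The proof extends McKenzie's classification of the
SI's to $\A'(\T)$, adapts the Baker--Wang theorem on congruence distributive
varieties, and then normalizes Maltsev chains by a long case analysis. It
leaves open whether DPC is decidable.

We prove Moore's theorem with a different algebra, $\A^*(\T)$, and add DPC to
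the list of equivalent conditions (Theorem \ref{thm:main}). We know of no
earlier proof that DPC is undecidable. The simplification comes from making
no attempt to bound the size of the SI's. The operations that enforce such a
bound in $\A(\T)$ do not absorb $0$, and they cause most of the work in
\cite{MooreDPSC}. In $\A^*(\T)$ every operation absorbs $0$, so that one
scheme of identities shortens every Maltsev chain to two links. The SI's may
be large, but they are of only two kinds. Those of the first kind contain a
Boolean algebra, whose ultrafilters represent them, and finitely many axioms
suffice for this. Those of the second kind are just digraphs. Apart from
textbook universal algebra and logic, the only result we quote is Minsky's
theorem on counter machines.

Several ingredients are borrowed. The multiplication of $\A^*(\T)$ is that of
McKenzie's six-element flat digraph algebra (see \cite{McKenzieBounds, JMM}),
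and the idea of an operation that is switched on by the halting state is also
his \cite{McKenzieNotComp}. A similar device appears in the proof that
boundedness of Datalog programs is undecidable \cite{GMSV}. Lemma
\ref{lem:SI} is a form of Willard's description of the SI's generated by a
flat algebra \cite{WillardMethod} and of Jackson's translation of Horn
sentences into identities \cite{Jackson}, and our operation $D$ is a guarded
version of the second projection that Jackson uses to obtain DPC. Counter
machines have been encoded in finite algebras before, for example in
\cite{MooreClones}.

Section \ref{sec:defining} defines $\A^*(\T)$, and Section \ref{sec:SIs}
treats the SI's of its variety without any assumption on $\T$. Section
\ref{sec:halts} establishes DPC and a finite basis when $\T$ halts. Section
\ref{sec:not halts} refutes DPSC and the existence of a finite basis when it
does not.

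\section{Defining $\A^*(\T)$} \label{sec:defining}
A \emph{counter machine} has a finite set $Q$ of states, including an initial
state $\mu_1$ and a halting state $\mu_0\neq\mu_1$, and a finite set of
\emph{instructions} $(q,\alpha,q')$, where $q,q'\in Q$ and $\alpha$ is
$\inc_i$, $\dec_i$, or $\zero_i$ for some $i\in\{1,2\}$. Such an instruction
acts on triples $(q,m_1,m_2)$ with $m_1,m_2\in\NN$, changing the state to
$q'$. The action $\inc_i$ adds $1$ to $m_i$. The action $\dec_i$ is allowed
only if $m_i>0$, and subtracts $1$ from $m_i$. The action $\zero_i$ is
allowed only if $m_i=0$, and changes neither counter. We say that a Turing
machine \emph{halts} if it does so on the blank tape.

\begin{thm}[Minsky {\cite[Chapter 14]{Minsky}}] \label{thm:Minsky}
From a Turing machine $\T$ one can compute a counter machine such that $\T$
halts if and only if some sequence of instructions leads from $(\mu_1,0,0)$
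to a triple with state $\mu_0$.
\end{thm}

Fix $\T$ and this counter machine. We will run the machine on an arbitrary
digraph, using three pointers that only move forward. Digraphs may have loops
but not multiple edges, and walks are directed. Write $x\preceq y$ if there
is a walk, possibly of length $0$, from $x$ to $y$. A digraph is
\emph{acyclic} if it has no closed walk of positive length.

\begin{defn}
A \emph{configuration} on a digraph $G$ is a tuple $(q;x_0,x_1,x_2)$ of a
state and three vertices with $x_0\preceq x_1$ and $x_0\preceq x_2$. It is
\emph{halting} if $q=\mu_0$. The set of pointers moved by an instruction
$\iota=(q,\alpha,q')$ is
\[
  M_\iota=\begin{cases}
    \{i\} & \text{if } \alpha=\inc_i,\\
    \{0,1,2\}\setminus\{i\} & \text{if } \alpha=\dec_i,\\
    \{0,1,2\} & \text{if } \alpha=\zero_i.
  \end{cases}
\]
We say that $\iota$ \emph{takes} the configuration $(q;x_0,x_1,x_2)$ to the
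configuration $(q';x_0',x_1',x_2')$ \emph{along} the edges
$\overline{e}=(e_j)_{j\in M_\iota}$ if
\begin{itemize}
  \item $e_j=(x_j,x_j')$ for $j\in M_\iota$, and $x_j'=x_j$ for
    $j\notin M_\iota$, and
  \item $x_0=x_i$ in case $\alpha=\zero_i$.
\end{itemize}
A \emph{run} is a finite sequence of such steps that begins at a
configuration of the form $(\mu_1;x,x,x)$. The digraph $G$ is \emph{accepted}
if some run on $G$ ends in a halting configuration.
\end{defn}

Homomorphisms of digraphs carry configurations to configurations and runs to
runs. Let $P_\infty$ be the digraph with vertices $v_n$ and edges
$(v_n,v_{n+1})$ for $n\in\ZZ$, and let $P_N$ be its restriction to
$v_0,\ldots,v_N$.

\begin{lem} \label{lem:paths}
If $\T$ halts, then $P_N$ is accepted for some $N\geq 1$. If $\T$ does not
halt, then $P_\infty$ is not accepted.
\end{lem}
\begin{proof}
Read a configuration $(q;v_a,v_b,v_c)$ on $P_\infty$ as the triple
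$(q,b-a,c-a)$. An instruction applies to a configuration exactly when it
applies to its triple, and the results correspond. So $P_\infty$ is accepted
if and only if $\T$ halts. A run visits finitely many vertices, and after a
shift it is a run on some $P_N$.
\end{proof}

Let $K$ be the digraph with vertices $-$ and $+$ and edges $(-,-)$, $(-,+)$,
and $(+,+)$. The universe of $\A^*(\T)$ is the disjoint union
\[
  \{0\}\cup\{\text{vertices of }K\}\cup\{\text{edges of }K\}
  \cup\{\text{configurations on }K\}\cup\{\true,\false\}.
\]
Configurations and truth values are called \emph{upper} elements. The
operations are the constant $0$ and those listed below. Each takes the value
$0$ in all cases that are not mentioned.
\begin{itemize}
  \item $x\wedge x=x$.
  \item $x\cdot e=y$ if $e=(x,y)$ is an edge of $K$.
  \item $I(x)=(\mu_1;x,x,x)$ if $x$ is a vertex of $K$.
  \item For each instruction $\iota$: $R_\iota(c,\overline{e})=c'$ if $\iota$
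    takes $c$ to $c'$ along $\overline{e}$.
  \item For each element $a\neq 0$: $\chi_a(a)=\true$, and
    $\chi_a(x)=\false$ if $x\notin\{0,a\}$.
  \item $x\sqcap y$ is the conjunction of $x$ and $y$ if both are truth
    values.
  \item $D(g,x,y)=y$ if $g,x,y\neq 0$ and either $g$ is a halting
    configuration or $y$ is upper.
\end{itemize}
This algebra has $5|Q|+8$ elements and is computable from $\T$. From now on
we write $\A=\A^*(\T)$ and $\V=\V(\A)$. The operation $\wedge$ is a
semilattice operation with least element $0$, and $\leq$ denotes its order in
any member of $\V$.

Call an algebra of this type \emph{flat} if $x\wedge x=x$, if $x\wedge y=0$
for $x\neq y$, and if every operation has value $0$ whenever one of its
arguments is $0$. Thus $\A$ is flat. In a flat algebra, all subterms of a
term with nonzero value have nonzero value.

Runs are recorded by terms. Let $H$ be a finite accepted digraph without
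isolated vertices, and treat its vertices and edges as variables. Let
$\Delta_H$ be the condition
\[
  x\cdot e=y\neq 0 \quad\text{for every edge $e=(x,y)$ of $H$}.
\]
Choose a run on $H$ that ends in a halting configuration. Let $\gamma_H$ be
the term obtained by applying $I$ to the starting vertex and then, for each
step in turn, applying $R_\iota$ with the instruction and the edges of that
step. An assignment in $\A$ satisfying $\Delta_H$ is a homomorphism $H\to K$,
and $\gamma_H$ computes the end of the image run. Hence
\begin{equation} \label{eqn:run}
  \text{in $\A$, the condition $\Delta_H$ implies that $\gamma_H$ is a
  halting configuration.}
\end{equation}

\section{Subdirectly irreducible algebras in $\V(\A^*(\T))$} \label{sec:SIs}
A \emph{basic translation} is a unary map obtained by fixing all arguments of
an operation but one. A \emph{translation of length $n$} is a composition of
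$n\geq 0$ basic translations. We also regard a translation as a term $f(x)$
in which $x$ occurs once and the fixed arguments are new variables.
Translations are monotone and fix $0$ in $\A$, and hence throughout $\V$. For
all translations $f$ and $g$, the variety $\V$ satisfies
\begin{equation} \label{eqn:key}
  f(x\wedge y)\wedge g(x)\approx f(x\wedge y)\wedge g(y),
\end{equation}
because in $\A$ either $x=y$ or both sides are $0$.

A \emph{rule} is a universally quantified implication of the form
\[
  t_1\neq 0,\ \ldots,\ t_k\neq 0 \quad\Longrightarrow\quad t=t_1,
\]
where $k\geq 1$ and $t,t_1,\ldots,t_k$ are terms. We only interpret rules in
flat algebras, which allows three abbreviations. A hypothesis may have the
form $s=s'\neq 0$, since this means $s\wedge s'\neq 0$. Any subterm of a
hypothesis may play the role of $t_1$. Finally, taking $t=0$ gives a rule
which says that the hypotheses cannot all hold.

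\begin{lem} \label{lem:SI}
Every SI algebra $\S\in\V$ is flat and satisfies every rule that is true in
$\A$.
\end{lem}
\begin{proof}
For $p\in S$, define a congruence
\[
  \theta_p=\{(x,y)\mid f(x)\geq p \Leftrightarrow f(y)\geq p
  \text{ for all translations } f\}.
\]
If $(x,y)\in\theta_x\cap\theta_y$ then $x=y$, so the $\theta_p$ intersect to
the equality relation. Since $\S$ is SI, some $\theta_p$ is itself equality,
and $p\neq 0$ because $\theta_0=S^2$. If $s\neq 0$, then
$(s,0)\notin\theta_p$, so $f(s)\geq p$ for some translation $f$.

Suppose that $x\wedge y\neq 0$, and choose $f$ with $f(x\wedge y)\geq p$. By
\eqref{eqn:key}, $g(x)\geq p$ if and only if $g(y)\geq p$, for every
translation $g$. Hence $x=y$. The other requirements for flatness are
identities of $\A$, so $\S$ is flat.

Now take a rule that is true in $\A$ and an assignment in $\S$ satisfying its
hypotheses. Choose translations $f_j$ with $f_j(t_j)\geq p$. As terms, they
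satisfy
\[
  f_1(t_1)\wedge\cdots\wedge f_k(t_k)\leq f_1(t\wedge t_1)
\]
identically in $\A$: if the left side is nonzero, then so is every $t_j$, and
therefore $t=t_1$. The inequality thus holds in $\S$, and gives
$f_1(t\wedge t_1)\geq p$. So $t\wedge t_1\neq 0$, that is, $t=t_1$.
\end{proof}

The next two lemmas go in the opposite direction and show that certain flat
algebras belong to $\V$. The first covers every flat algebra in which $D$
takes a nonzero value. Write $S^+$ for $S\setminus\{0\}$.

\begin{lem} \label{lem:Boolean}
There is a finite set $\Sigma_1$ of rules true in $\A$ such that $\V$
contains every flat algebra $\S$ which satisfies $\Sigma_1$ and in which $D$
is not identically $0$.
\end{lem}
\begin{proof}
By a \emph{clause} we mean a universally quantified implication
\[
  t_1\neq 0,\ \ldots,\ t_k\neq 0 \quad\Longrightarrow\quad t\neq 0.
\]
If this clause is true in $\A$, then so is the rule
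\[
  D(g,x,y)\neq 0,\ t_1\neq 0,\ \ldots,\ t_k\neq 0
  \quad\Longrightarrow\quad D(g,t,y)=D(g,x,y),
\]
where $g,x,y$ are new variables. In a flat algebra in which $D$ takes a
nonzero value, the rule implies the clause. By our choice of $\Sigma_1$ we
can therefore impose on $\S$ any fixed finite list of clauses true in $\A$.

Let $L=\{s\in S\mid s\sqcap s=s\neq 0\}$. For $\overline{s}\in(S^+)^k$ and
$\overline{a}\in(A^+)^k$, put
\[
  [\overline{s}:\overline{a}]
  =\chi_{a_1}(s_1)\sqcap\cdots\sqcap\chi_{a_k}(s_k).
\]
We impose the following conditions, in which $F$ ranges over the operations
of arity $k\geq 1$, $\overline{s}$ over $(S^+)^k$, and $\overline{a}$ over
$(A^+)^k$.
\begin{enumerate}
  \item Each $\chi_a$ maps $S^+$ into $L$, and $L$ is a nontrivial Boolean
    algebra with meet $\sqcap$ and complement $\chi_{\false}$. We denote its
    order by $\sqsubseteq$ and its least element by $\bot$.
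  \item For $s\in S^+$, the elements $\chi_a(s)$ with $a\in A^+$ are pairwise
    disjoint, and their join is the greatest element of $L$.
  \item $F(\overline{s})\neq 0$ if and only if
    $[\overline{s}:\overline{a}]=\bot$ for every $\overline{a}$ with
    $F(\overline{a})=0$.
  \item If $F(\overline{s})\neq 0$ and $F(\overline{a})\neq 0$, then
    $[\overline{s}:\overline{a}]\sqsubseteq
    \chi_{F(\overline{a})}(F(\overline{s}))$.
\end{enumerate}
These hold in $\A$, where $L=\{\true,\false\}$ and
$[\overline{s}:\overline{a}]$ is the truth value of
$\overline{s}=\overline{a}$. They amount to finitely many clauses. Indeed,
$A$ is finite, an equation $u=v$ between nonzero elements can be written
$u\wedge v\neq 0$, the element $\bot$ is
$\chi_{\true}(s)\sqcap\chi_{\false}(s)$ for any $s\neq 0$, and nontriviality
is the clause $s\wedge\chi_{\false}(s)\neq 0\Rightarrow 0\neq 0$.

Let $X$ be the nonempty set of ultrafilters of $L$. By (2), for $s\in S^+$
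and $U\in X$ there is exactly one $a\in A^+$ with $\chi_a(s)\in U$. Call it
$\hat{s}(U)$. This defines $\hat{s}\in (A^+)^X$, and
$(\hat{s}_1(U),\ldots,\hat{s}_k(U))=\overline{a}$ if and only if
$[\overline{s}:\overline{a}]\in U$.

If $F(\overline{s})=r\neq 0$, then (3) and (4) give
$F(\hat{s}_1,\ldots,\hat{s}_k)=\hat{r}$ in $\A^X$. If $F(\overline{s})=0$,
then (3) provides $\overline{a}$ with $F(\overline{a})=0$ and
$[\overline{s}:\overline{a}]\neq\bot$, so $F(\hat{s}_1,\ldots,\hat{s}_k)$ is
$0$ at any ultrafilter containing $[\overline{s}:\overline{a}]$. For
$F=\wedge$ this shows that $s\mapsto\hat{s}$ is injective. It follows that
the tuples $\hat{s}$, together with all tuples having a zero coordinate, form
a subalgebra of $\A^X$. Sending $\hat{s}$ to $s$ and the other tuples to $0$
is a homomorphism from this subalgebra onto $\S$.
\end{proof}

For a digraph $G$, let $\S(G)$ be the flat algebra whose nonzero elements are
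the vertices and edges of $G$, in which $x\cdot(x,y)=y$ for every edge
$(x,y)$, all other products are $0$, and all operations except $\wedge$ and
$(\cdot)$ are identically $0$.

\begin{lem} \label{lem:digraph}
If $G$ is acyclic and is not accepted, then $\S(G)\in\V$.
\end{lem}
\begin{proof}
Let $X$ be the set of homomorphisms $G\to K$, which includes the constant
maps. For each vertex $x$, the map that sends $z$ to $+$ exactly when
$x\preceq z$ belongs to $X$. Hence $x\preceq y$ if and only if
$h(x)\preceq h(y)$ for all $h\in X$. As $G$ is acyclic, we also have $x=y$ if
and only if $h(x)=h(y)$ for all $h\in X$.

For a vertex, edge, or configuration $u$ of $G$, let
$\hat{u}=(h(u))_{h\in X}\in A^X$. The two equivalences show that
$u\mapsto\hat{u}$ is injective, and that for a vertex $x$, a configuration
$c$, and edges $e,e_j$:
\begin{itemize}
  \item $\hat{x}\cdot\hat{e}=\hat{y}$ if $e=(x,y)$, and $\hat{x}\cdot\hat{e}$
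    has a zero coordinate if $e$ does not start at $x$;
  \item $R_\iota(\hat{c},(\hat{e}_j))=\widehat{c'}$ if $\iota$ takes $c$ to
    $c'$ along $(e_j)$, and $R_\iota(\hat{c},(\hat{e}_j))$ has a zero
    coordinate if there is no such $c'$.
\end{itemize}

Let $B_1$ be the set of all $\hat{u}$ with $u$ a vertex or an edge. Let $B_0$
consist of the tuples with a zero coordinate, the tuples of truth values, and
the tuples $\hat{c}$ such that $c$ occurs in a run on $G$. We claim that an
operation applied to members of $B_0\cup B_1$ has its value in $B_0$, except
in the cases
\[
  \hat{u}\wedge\hat{u}=\hat{u}\in B_1
  \qquad\text{and}\qquad
  \hat{x}\cdot\hat{e}=\hat{y}\quad\text{with } e=(x,y).
\]
We may assume that the value, and hence each argument, has no zero
coordinate. The claim is then clear for $\wedge$, $I$, $\chi_a$, and
$\sqcap$, and the two items above give it for $(\cdot)$ and $R_\iota$. For
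$D(g,x,y)$, no coordinate of $g$ is a halting configuration, because $G$ is
not accepted. So the value is $y$ and its coordinates are upper, which puts
it in $B_0$.

Thus $B_0\cup B_1$ is a subuniverse of $\A^X$. Sending $\hat{u}\in B_1$ to
$u$ and all of $B_0$ to $0$ is a homomorphism onto $\S(G)$.
\end{proof}

\section{If $\T$ halts} \label{sec:halts}
In this section we assume that $\T$ halts, and use Lemma \ref{lem:paths} to
fix $N\geq 1$ such that $P_N$ is accepted. A translation containing $N$
products supplies a walk long enough for the machine to halt on, and this
lets $D$ replace the translation by a short one.

\begin{lem} \label{lem:short}
Let $f$ be a translation of $\B\in\V$ and let $a\in B$. Then $f(a)=f'(a)$ for
some translation $f'$ of length at most $2N$.
\end{lem}
\begin{proof}
If $f$ is composed of meets and fewer than $N$ products, it suffices to merge
consecutive meets. In the remaining cases we regard $f(x)$ as a term, and
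find a term $\gamma$ in the same variables such that
\begin{equation} \label{eqn:shortcut}
  \A\models f(x)\approx D(\gamma,x,f(x)).
\end{equation}
The basic translation $f'(y)=D(\gamma(a),y,f(a))$ of $\B$ then has
$f'(a)=f(a)$. Both sides of \eqref{eqn:shortcut} are $0$ when $f(x)=0$, so we
need only consider assignments in $\A$ with $f(x)\neq 0$. Under these, every
subterm of $f(x)$ is nonzero, and the meets in $f$ do not change the value to
which they are applied.

\Case{1} $f$ involves an operation other than $\wedge$ and $(\cdot)$. Let
$t=F(t_1,\ldots,t_k)$ be the outermost subterm headed by such an operation,
and take $\gamma=t_1$. If the value of $t$ is not upper, then $F=D$ and
$\gamma$ is a halting configuration. If it is upper, then it is not a factor
of any nonzero product, so only meets follow $F$, and $f(x)=t$ is upper.
Either way \eqref{eqn:shortcut} holds.

\Case{2} $f$ is composed of meets and at least $N$ products. Let
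$y_1\cdot z_1,\ldots,y_N\cdot z_N$ be the $N$ innermost subterms that are
products, listed from the inside out. For $k<N$, the value of $y_k\cdot z_k$
is a factor of the next product. Being a vertex, it is the left factor
$y_{k+1}$. Therefore the substitution
\[
  v_0\mapsto y_1,\qquad v_k\mapsto y_k\cdot z_k,\qquad
  (v_{k-1},v_k)\mapsto z_k \qquad (1\leq k\leq N)
\]
satisfies $\Delta_{P_N}$. Let $\gamma$ be the result of making this
substitution in $\gamma_{P_N}$. By \eqref{eqn:run} its value is a halting
configuration, so \eqref{eqn:shortcut} holds.
\end{proof}

\begin{thm} \label{thm:DPC}
If $\T$ halts, then $\V$ has definable principal congruences.
\end{thm}
\begin{proof}
Let $a,b\in\B\in\V$ and $d=a\wedge b$. For translations $f,g$ and
$u,v\in\{a,b\}$,
\begin{equation} \label{eqn:invariant}
  f(u)=g(v) \qquad\text{implies}\qquad f(d)=g(d).
\end{equation}
Indeed, $f(d)\leq f(u)=g(v)$, so \eqref{eqn:key} with $(x,y)=(v,d)$ gives
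$f(d)=f(d)\wedge g(v)=f(d)\wedge g(d)$. Thus $f(d)\leq g(d)$, and the reverse
inequality follows by symmetry.

Suppose that $(r,s)\in\Cg(a,b)$ and $r\neq s$. Maltsev's lemma gives elements
$r=r_0,\ldots,r_n=s$ and translations $f_i$ with
$\{r_{i-1},r_i\}=\{f_i(a),f_i(b)\}$. By \eqref{eqn:invariant}, we have
$f_1(d)=\cdots=f_n(d)$. So $f=f_1$ and $g=f_n$ satisfy
\begin{equation} \label{eqn:two links}
  r\in\{f(a),f(b)\},\qquad s\in\{g(a),g(b)\},\qquad
  f(a\wedge b)=g(a\wedge b).
\end{equation}
By Lemma \ref{lem:short} we can replace $f$ and $g$ with translations of
length at most $2N$ while keeping the first two conditions. By
\eqref{eqn:invariant}, this keeps the third as well.

Let $\psi(r,s,a,b)$ say that either $r=s$, or else $a\wedge a=a$ and
\eqref{eqn:two links} holds for some translations $f,g$ of length at most
$2N$. Since the type is finite, this is an existential positive formula. It
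is a congruence formula, because in any algebra where $a\wedge a=a$, the
elements $a$, $b$, and $a\wedge b$ lie in one class of $\Cg(a,b)$. We have
just shown that it defines all principal congruences in $\V$.
\end{proof}

To obtain a finite basis, we need a counterpart of Lemma \ref{lem:Boolean}
for the flat algebras in which $D$ vanishes.

\begin{lem} \label{lem:D=0}
There is a finite set $\Sigma_2$ of rules true in $\A$ such that $\V$
contains every flat algebra $\S$ which satisfies $\Sigma_2$ and in which $D$
is identically $0$.
\end{lem}
\begin{proof}
Let $\HH$ be the finite set of accepted digraphs, up to isomorphism, with no
isolated vertices and at most $3N+6N^2$ edges. Let $\Sigma_2$ consist of the
following rules.
\begin{enumerate}
  \item $t\neq 0\Rightarrow D(t,t,t)=t$, where $t=F(\overline{x})$ and $F$ is
    any of $I$, $R_\iota$, $\chi_a$, $\sqcap$.
  \item The products $x\cdot e$ and $e\cdot y$ are not both nonzero, and
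    $x\cdot(y\cdot z)$ is never nonzero.
  \item If $x\cdot e\neq 0$ and $x'\cdot e\neq 0$, then $x=x'$. If
    $x\cdot e=x\cdot e'\neq 0$, then $e=e'$.
  \item $\Delta_H\Rightarrow D(\gamma_H,x,x)=x$, for $H\in\HH$ and $x$ a
    vertex of $H$.
\end{enumerate}
They are true in $\A$, the last by \eqref{eqn:run}.

By (1), all operations of $\S$ except $\wedge$ and $(\cdot)$ are identically
$0$. Call $e\in S^+$ an edge if $x\cdot e\neq 0$ for some $x$, and call the
other elements of $S^+$ vertices. By (2), the left factor and the value of a
nonzero product are vertices. By (3), each edge $e$ has a unique $x$ with
$x\cdot e\neq 0$, and is determined by the pair $(x,x\cdot e)$. Thus
$\S\cong\S(G)$ for a digraph $G$. By Lemma \ref{lem:digraph}, it remains to
show that $G$ is acyclic and is not accepted.

No $H\in\HH$ has a homomorphism to $G$, since one would satisfy $\Delta_H$ in
$\S$ and so contradict (4). In particular, as $P_N\in\HH$, there is no walk
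of length $N$ in $G$. Hence $G$ is acyclic.

Suppose that a run on $G$ ends in a halting configuration. Each pointer
traces a walk, so there are fewer than $3N$ pointer moves in total. Every
step moves a pointer, so the run has at most $3N$ configurations. Let $H$ be
the subdigraph formed by the edges that the pointers traverse, together with
two walks for each configuration that witness $x_0\preceq x_1$ and
$x_0\preceq x_2$. The run has at least one step, so $H$ contains all its
vertices, and it is a run on $H$. Since $H$ has at most $3N+6N^2$ edges, it
belongs to $\HH$, a contradiction.
\end{proof}

The last step is the compactness argument of McKenzie
\cite{McKenzieParaprimal}.

\begin{thm} \label{thm:FB}
If $\T$ halts, then $\V$ is finitely based.
\end{thm}
\begin{proof}
Let $\sigma$ be the sentence saying that an algebra is flat and satisfies
$\Sigma_1\cup\Sigma_2$. Every SI in $\V$ satisfies $\sigma$ by Lemma
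\ref{lem:SI}, and every model of $\sigma$ lies in $\V$ by Lemmas
\ref{lem:Boolean} and \ref{lem:D=0}.

Take $\psi$ from Theorem \ref{thm:DPC}, and let $\Pi$ be the sentence saying
that, for all $a$ and $b$, the relation $\psi(-,-,a,b)$ is a congruence
containing $(a,b)$. In any model of $\Pi$, the formula $\psi$ defines the
principal congruences. Such a model is therefore SI if and only if it
satisfies
\[
  \rho:\qquad \exists r,s\,\big[\,r\neq s \text{ and }
  \forall a,b\,[\,a\neq b\rightarrow\psi(r,s,a,b)\,]\,\big].
\]
The sentences $\Pi$ and $\rho\rightarrow\sigma$ hold in $\V$, so by
compactness they follow from a finite set $\Lambda$ of identities of $\V$.
Every SI model of $\Lambda$ satisfies $\sigma$ and thus lies in $\V$. Every
algebra is a subdirect product of SI quotients, so $\Lambda$ is a basis for
$\V$.
\end{proof}

\section{If $\T$ does not halt} \label{sec:not halts}
Now assume that $\T$ does not halt. By Lemmas \ref{lem:paths} and
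\ref{lem:digraph}, the algebra $\S=\S(P_\infty)$ belongs to $\V$. It plays
the part that McKenzie's sequential algebra plays in \cite{MooreDPSC}, and
both arguments below are of a standard kind.

\begin{thm} \label{thm:no DPSC}
If $\T$ does not halt, then $\V$ does not have definable principal
subcongruences.
\end{thm}
\begin{proof}
Otherwise some congruence formula $\psi$ defines $\Cg^{\S}(c,d)$ for some
$c\neq d$ in $S$. We may assume that $c\neq 0$. This congruence contains
$(c\wedge c,c\wedge d)=(c,0)$. Whether $c$ is a vertex or an edge, repeated
multiplication shows that it contains $(v_n,0)$ for all large $n$.

Let $\S^*$ be an ultrapower of $\S$ over a nonprincipal ultrafilter on $\NN$,
and regard $\S$ as a subalgebra of it. The element $w$ represented by
$(v_n)_{n\in\NN}$ lies outside $S$, and $\S^*\models\psi(w,0,c,d)$. Hence
$(w,0)\in\Cg^{\S^*}(c,d)$.

For fixed $s\in S$, each of $s\wedge t$, $s\cdot t$, and $t\cdot s$ takes at
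most two values as $t$ ranges over $S$, and so takes only those values as $t$
ranges over $S^*$. The other operations are identically $0$. Thus every basic
translation of $\S^*$ maps $S$ into $S$, and the union of $S\times S$ with
the equality relation is a congruence of $\S^*$. It contains $(c,d)$ but not
$(w,0)$, a contradiction.
\end{proof}

\begin{thm} \label{thm:NFB}
If $\T$ does not halt, then $\V$ is not finitely based.
\end{thm}
\begin{proof}
Let $C_n$ be the directed cycle of length $n\geq 2$. Closed walks in $K$ are
constant, so $\A$ satisfies
\[
  x\wedge\big((\cdots((x\cdot e_1)\cdot e_2)\cdots)\cdot e_n\big)
  \leq x\cdot e_1.
\]
This fails in $\S(C_n)$, so $\S(C_n)\notin\V$. On the other hand, a subset of
$\S(C_n)$ with fewer than $n$ elements omits an edge. Deleting that edge
leaves a subalgebra isomorphic to $\S(P_{n-1})$, which is a subalgebra of
$\S\in\V$. So $\S(C_n)$ satisfies all identities of $\V$ in fewer than $n$
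variables. As $n$ is arbitrary, no finite set of identities defines $\V$.
\end{proof}

\section{Conclusion}
Since DPC implies DPSC, Theorems \ref{thm:DPC}, \ref{thm:FB},
\ref{thm:no DPSC}, and \ref{thm:NFB} combine to give the main result.

\begin{thm} \label{thm:main}
The finite algebra $\A^*(\T)$ is computable from the Turing machine $\T$, and
the following conditions are equivalent.
\begin{enumerate}
  \item $\T$ halts.
  \item $\V(\A^*(\T))$ has definable principal congruences.
  \item $\V(\A^*(\T))$ has definable principal subcongruences.
  \item $\V(\A^*(\T))$ is finitely based.
\end{enumerate}
\end{thm}

\begin{cor}
No algorithm decides, given a finite algebra of finite type, whether the
variety it generates has DPSC. The same is true for DPC and for being
finitely based.
\end{cor}

The argument makes no assertion about the particular algebras $\A(\T)$ and
$\A'(\T)$, and it does not reprove McKenzie's theorem on residual bounds. In
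fact $\V(\A^*(\T))$ has arbitrarily large simple members for every $\T$: if
all tuples with a zero coordinate in a power of $\A^*(\T)$ are identified,
the operation $D$ makes the quotient simple.

\end{document}
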